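# Reveal everything: the lamination bound from one chain-rule inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lamination bound of Chan, Mukherjee, Kashyap and Zhou limits how many secret key bits a hypergraphical source can yield per bit of public discussion. We prove it in full generality by revealing the messages, then the key, then the edge variables, and applying the chain rule to this one list. The proof needs no submodular optimization, Shearer-type lemma, lemma on interactive communication, or single-letterization. The same inequality gives the converse for pairwise independent networks and the converse half of Chan's later formula for the whole key–discussion tradeoff.

## 1. The theorem and its known proofs

### Model

We use the model of [1]. Logarithms are binary.

Let $V=\{1,\dots,m\}$ be the set of users, and let $\mathcal B$ be the family of nonempty proper subsets of $V$. Each edge $e$ in a finite nonempty set $E$ has a vertex set $\xi(e)\in\mathcal B$ and a finite-valued random variable $X_e$ with $H(X_e)>0$. The $X_e$ are independent.

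At block length $n$, user $i$ observes
$$Z_i=\bigl(U_i,\ (X_e^n: i\in\xi(e))\bigr).$$
Here $X_e^n$ consists of $n$ independent copies of $X_e$, and $U_i$ is private randomness. All the $U_i$ and $X_e^n$ are mutually independent.

The users broadcast messages $F=(F_1,\dots,F_\ell)$, where $\ell$ may depend on $n$ in any way. The message $F_t$ is sent by user $s(t)$ and is a function of $Z_{s(t)}$ and the earlier messages $F_{<t}$. Each user $i$ then estimates a key $K$ from $(F,Z_i)$. The transcript $F$ and the key $K$ have finite alphabets $\mathcal F$ and $\mathcal K$. Let $\delta_n$ be the probability that some user's estimate is wrong.

The *constrained secrecy capacity* $C_S(R)$ is the supremum of $\liminf \frac1n\log|\mathcal K|$ over sequences of protocols such that
$$\delta_n\to0,\qquad \log|\mathcal K|-H(K\mid F)=o(n),\qquad \limsup\tfrac1n\log|\mathcal F|\le R.$$

**Theorem 1 (lamination bound [1]).** *Let $\rho\ge0$ and $\pi,\lambda:\mathcal B\to[0,\infty)$ satisfy $\pi\ge\rho\lambda$ and $\sum_{B\ni i}\lambda(B)\le1$ for every $i\in V$. Put*
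$$\beta=\min_{e\in E}\sum_{B\supseteq\xi(e)}\pi(B),\qquad \gamma=\rho+\sum_{B}\bigl(\pi(B)-\rho\lambda(B)\bigr),$$
*where $B$ ranges over $\mathcal B$. Then for every $R\ge0$,*
$$\beta\,C_S(R)\le(\gamma-\beta)R. \tag{1}$$

This is the most general theorem of [1]. That paper's other theorems are derived in Section 3.

### Known proofs

I know of two proofs.

1. **Lamination.** The proof in [1], whose method also appears in [2, 3], writes a weighted sum of Fano terms as a difference of two entropy sums. It bounds the first by uncrossing a weighted set family into a chain, using Edmonds' greedy theorem for submodular functions. It bounds the second using an inequality of Csiszár and Narayan for interactive communication [6, Lemma B.1].

2. **Single-letterization.** Chan [4] proved the strongest known result: $C_S(R)$ equals the value of an explicit linear program, even when some users are helpers. He first proves a single-letter converse for general sources, with an auxiliary random variable. He then optimizes that variable for hypergraphical sources, and recovers the lamination bounds from the resulting program.

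The first proof can be shortened by replacing the greedy theorem with a fractional Shearer inequality [8]. That version still needs two separate lemmas about two different entropy sums.

### What is new

The contribution is the proof; the capacity statements are those of [1] and [4]. A single inequality, (2) below, replaces both halves of the first proof. It also gives the constraints of Chan's program directly, with no auxiliary variable. Section 2 is the entire proof of Theorem 1. Its only tools are the chain rule, the fact that conditioning does not increase entropy, and Fano's inequality.

Two ideas are borrowed. Appending the source to the transcript and the key comes from the converse of Csiszár and Narayan [5]. They append it user by user, whereas we append it *edge by edge*. Averaging a chain rule taken in one fixed order is familiar from proofs of Shearer's lemma [8, 9].

### The idea in a special case

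Suppose that every edge has two vertices, there is no private randomness, and the key is recovered exactly. Write $X$ for the whole source. Reveal the messages, then the key, then the edges.

Each edge is initially unknown to $m-2$ users, so the users learn $(m-2)H(X)$ bits in total. A message is news to at most $m-1$ users, the key to none, and an edge to at most $m-2$. Hence
$$(m-2)H(X)\le (m-1)H(F)+(m-2)H(X\mid F,K).$$
Since $H(X)=H(F)+H(K\mid F)+H(X\mid F,K)$, this says that $(m-2)H(K\mid F)\le H(F)$. The general proof is the same count with weights.

## 2. Proof of Theorem 1

Fix a protocol. We may take each $U_i$ to be finite-valued: it only selects one of finitely many deterministic strategies for sending messages and estimating the key, so we can replace it by that strategy.

List the independent variables $X_e^n$ and $U_i$ as $Y=(Y_1,\dots,Y_N)$, in any order. Let $S_a$ be the set of users who observe $Y_a$, so that $S_a$ is some $\xi(e)$ or some $\{i\}$. By Fano's inequality, for every user $i$,
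$$H(K\mid F,Z_i)\le\varepsilon:=1+\delta_n\log|\mathcal K|.$$

**The inequality.** Consider the list
$$F_1,\dots,F_\ell,\ K,\ Y_1,\dots,Y_N,$$
and put $f_t=H(F_t\mid F_{<t})$ and $y_a=H(Y_a\mid F,K,Y_{<a})$.

For $B\in\mathcal B$, the users outside $B$ jointly observe $Z=(Y_a:S_a\not\subseteq B)$. We have
$$\sum_{a:\,S_a\subseteq B}H(Y_a)=H(Y\mid Z)\le H(F,K,Y\mid Z)\le\sum_{t:\,s(t)\in B}f_t+\varepsilon+\sum_{a:\,S_a\subseteq B}y_a. \tag{2}$$
The equality holds by independence. For the last inequality, apply the chain rule along the list.

- A message sent from outside $B$ contributes $0$, since it is a function of $Z$ and the earlier messages. A variable $Y_a$ that is part of $Z$ also contributes $0$.
- The key contributes at most $\varepsilon$, since some user lies outside $B$.
- In each remaining term, drop $Z$ from the conditioning.

Put $x_a=H(Y_a)-y_a\ge0$. Then (2) reads
$$\sum_{a:\,S_a\subseteq B}x_a\le\sum_{t:\,s(t)\in B}f_t+\varepsilon. \tag{3}$$
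Since $Y$ determines $F$, we have $H(F,K\mid Y)\le\varepsilon$. The totals are therefore
$$\sum_t f_t=H(F),\qquad \sum_a x_a=I(Y;F,K)\ge H(F)+H(K\mid F)-\varepsilon. \tag{4}$$

**The weighted sum.** Write $w(S)=\sum_{B\supseteq S}\pi(B)$. For every user $i$,
$$w(\{i\})=\rho\sum_{B\ni i}\lambda(B)+\sum_{B\ni i}\bigl(\pi(B)-\rho\lambda(B)\bigr)\le\gamma.$$
If $i\in\xi(e)$, then $\beta\le w(\xi(e))\le w(\{i\})$. In particular $\beta\le\gamma$.

Suppose first that every user lies on an edge. Then $w(S_a)\ge\beta$ for every $a$. Multiply (3) by $\pi(B)$ and sum over $B$. Each $x_a$ receives weight at least $\beta$, and each $f_t$ receives weight at most $\gamma$. By (4),
$$\beta\bigl(H(F)+H(K\mid F)-\varepsilon\bigr)\le\gamma H(F)+w(\emptyset)\,\varepsilon.$$
Substitute $\varepsilon=1+\delta_n\log|\mathcal K|$, $H(K\mid F)=\log|\mathcal K|-o(n)$ and $H(F)\le nR+o(n)$ to get
$$\bigl(\beta-o(1)\bigr)\log|\mathcal K|\le(\gamma-\beta)\,nR+o(n).$$
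This proves (1) when $\beta>0$, and (1) is trivial when $\beta=0$.

Finally, suppose that some user $j$ lies on no edge. Add (3) for $B=\{j\}$ and $B=V\setminus\{j\}$ instead. Every $x_a$ and every $f_t$ receives weight exactly $1$, so the same calculation gives $C_S(R)=0$. Then (1) holds because $\gamma\ge\beta$. ∎

## 3. The other theorems of [1]

**Corollary 2 (edge-partition bound).** *Let $\mathcal P$ be a partition of $V$ into $q\ge2$ parts. Let $d$ be the largest number of parts met by an edge, and put $\alpha=(d-1)/(q-1)$. Then $(1-\alpha)C_S(R)\le\alpha R$.*

*Proof.* Let $\pi$ be $1$ on the complements of the parts and $0$ elsewhere. Take $\rho=q-1$ and $\lambda=\pi/(q-1)$. Then $\beta=q-d$ and $\gamma=q-1$. Divide (1) by $q-1$. ∎

**Corollary 3 (vertex-packing bound).** *If $u_1,\dots,u_m\ge0$ and $\sum_{i\in\xi(e)}u_i\le1$ for every edge $e$, then $\bigl(\sum_i u_i-1\bigr)C_S(R)\le R$.*

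*Proof.* Let $\pi(V\setminus\{i\})=u_i$, with $\pi=0$ elsewhere, and take $\rho=0$ and $\lambda=0$. Then $\gamma=\sum_i u_i$ and $\beta\ge\gamma-1$. Apply (1). ∎

A *pairwise independent network* is a source with $|\xi(e)|=2$ for every edge. Write $C_S(\infty)=\lim_{R\to\infty}C_S(R)$.

**Corollary 4.** *For a pairwise independent network with $m\ge3$,*
$$C_S(R)=\min\Bigl\{\frac{R}{m-2},\ C_S(\infty)\Bigr\}.$$
*In particular, the least discussion rate that attains $C_S(\infty)$ is $(m-2)C_S(\infty)$.*

*Proof.* The upper bound follows from monotonicity and Corollary 2 for the partition into singletons. This is the half proved in [1].

The lower bound is the tree-packing protocol of Nitinawarat, Ye, Barg, Narayan and Reznik [7], which [1] cites. We include the argument for completeness. It uses two classical results.

- *Tutte and Nash-Williams [10, 11].* A multigraph has $L$ edge-disjoint spanning trees if every partition $\mathcal P$ of its vertices is crossed by at least $L(|\mathcal P|-1)$ edges.
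- *Randomness extraction [12].* If $X$ is finite-valued and $0\le h<H(X)$, there are functions of $X^n$ with values in $\{0,1\}^{\lfloor nh\rfloor}$ whose total variation distance from uniform tends to $0$.

Let $c(\mathcal P)$ be the sum of $H(X_e)$ over the edges crossing $\mathcal P$, and let
$$\sigma=\min_{|\mathcal P|\ge2}\frac{c(\mathcal P)}{|\mathcal P|-1}.$$

We first check that $C_S(\infty)\le\sigma$. Sum (3) over the complements of the $q$ parts of $\mathcal P$. Every $f_t$ and every $x_a$ receives weight $q-1$, except that crossing edges receive weight $q-2$. Using (4) and $x_a\le H(Y_a)$, we obtain
$$(q-1)H(K\mid F)\le n\,c(\mathcal P)+(2q-1)\varepsilon.$$
Passing to the limit as in Section 2 gives the claim.

Now let $0<k<\min\{R/(m-2),\sigma\}$. If there is no such $k$, the lower bound is trivial. Choose $\theta$ with $k/\sigma<\theta<1$. Without discussion, the two endpoints of each edge $e$ extract the same $\lfloor n\theta H(X_e)\rfloor$ bits from $X_e^n$. Regard each bit as an edge of a multigraph. For large $n$, this multigraph has $\lfloor nk\rfloor$ edge-disjoint spanning trees.

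In each tree, every user announces the XOR of one incident bit with each of its other incident bits. This takes $\sum_i(\deg i-1)=m-2$ bits. Since the tree is connected, the announcements determine its bits exactly up to flipping all of them. Each user knows one of the bits and so learns them all.

Take one fixed bit from each tree as the key. If the extracted bits are exactly uniform, the key is uniform and independent of the transcript. The actual bits are $o(1)$-close to uniform and all alphabets have size $2^{O(n)}$, so continuity of entropy gives $\log|\mathcal K|-H(K\mid F)=o(n)$. The discussion rate is $(m-2)k\le R$. Hence $C_S(R)\ge k$. ∎

## 4. Chan's converse from the same inequality

Suppose now that only the users in a set $A\subseteq V$, with $|A|\ge2$, must recover the key. Write $C_S^A(R)$ for the resulting capacity. Chan [4] proved that the following bound holds with equality. We reprove the converse half.

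**Theorem 5.** *$C_S^A(R)$ is at most the maximum of $\sum_e z_e-\sum_i r_i$ subject to*
$$0\le z_e\le H(X_e),\qquad \sum_{i\in V}r_i\le R,\qquad \sum_{e:\,\xi(e)\subseteq B}z_e\le\sum_{i\in B}r_i\quad\text{for all }B\not\supseteq A.$$

*Proof.* The proof of (3) needs only that some user outside $B$ recovers the key. So (3) holds for every nonempty $B\not\supseteq A$, and (4) is unchanged. Write $x_e$ and $x_i$ for the numbers $x_a$ belonging to $X_e^n$ and $U_i$, and set
$$z_e=\frac{x_e}{n},\qquad r_i=\frac1n\Bigl(\sum_{t:\,s(t)=i}f_t-x_i+\varepsilon\Bigr).$$
Then $0\le z_e\le H(X_e)$, and (3) gives all the constraints indexed by $B$. Taking $B=\{i\}$ shows that $r_i\ge0$. By (4),
$$\sum_i r_i\le\frac{H(F)+m\varepsilon}{n},\qquad \sum_e z_e-\sum_i r_i\ge\frac{H(K\mid F)-(m+1)\varepsilon}{n}.$$
The left side of the second inequality is at most $\sum_eH(X_e)$. Hence $\log|\mathcal K|=O(n)$ and $\varepsilon=o(n)$. The vectors $(z,r)$ therefore stay bounded as $n\to\infty$. Any limit point is feasible, and its objective value is at least $\liminf\frac1n\log|\mathcal K|$. ∎
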